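\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aq}{\bar{\mathcal A}_q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\tW}{\mathsf W}
\newcommand{\tG}{\mathsf G}
\newcommand{\tGt}{\tilde{\mathsf G}}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\Ro}{R^{(0)}}
\newcommand{\Rc}{\check R}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The Freidel-Maillet presentation from intertwining relations]{The Freidel-Maillet presentation of $\bar{\mathcal A}_q$\\ from two intertwining relations}
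\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The alternating central extension $\Aq$ of the positive part of $U_q(\widehat{sl_2})$ was shown by Baseilhac to have a presentation of Freidel-Maillet type. In this paper, a short proof of this theorem is given, in which only one of the sixteen entries of the Freidel-Maillet equation is computed. It rests on two facts: (a) two linear intertwining relations for the K-matrix force the whole equation as soon as that entry holds; (b) the defining relations that are not among the intertwining relations express the commutativity of a transfer matrix. No supplementary relations in $\Aq$ are needed, and a reduced set of defining relations is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}
An R-matrix presentation gathers the defining relations of a quantum algebra into matrix equations. For quantum affine algebras, such presentations go back to \cite{RS,DF}. For the positive part $U_q^+$ of $U_q(\widehat{sl_2})$, the relevant generators are the alternating elements of Terwilliger \cite{T1}, who also constructed from them a central extension of $U_q^+$ \cite{T2}. In the normalization of \cite{Bas}, this extension is denoted $\Aq$. The main result of Baseilhac's paper, \cite[Theorem 3.1]{Bas}, states that the defining relations of $\Aq$ are equivalent to one equation of Freidel-Maillet type \cite{FM} for a $2\times2$ matrix $K(u)$ of generating functions. Two lines of earlier work bear on the proof of this theorem.\vspace{1mm}

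$\bullet$ The proof in \cite{Bas} proceeds entry by entry, as does that of the analogous result for the $q$-Onsager algebra in \cite{BS}. The sixteen entries of the equation are recombined into exchange relations between generating functions, and these are expanded. Besides the defining relations, the expansion produces eight further families of relations, which have to be derived separately \cite[Lemmas 2.3, 2.4]{Bas}. The presentation of $U_q^+$ in \cite{Bas2} is deduced from this theorem. In \cite{Ru}, the equation for $U_q^+$ is obtained from the relations of \cite{T1}, the eight families included, and is then extended to higher spin.\vspace{1mm}

$\bullet$ For matrices with scalar entries, there is a classical way to avoid such computations. One checks that both sides of the quadratic equation intertwine the same pair of irreducible representations, so that they are proportional by Schur's lemma. This idea is due to Jimbo for the Yang-Baxter equation \cite{Jim}. For the reflection equation, see \cite{MN,DM,KOY}. Intertwining relations for K-matrices with operator entries, and their appearance as limits of the reflection equation, are also known \cite{BS,BT}.\vspace{1mm}

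In this paper, the second method is applied to $\Aq$. The obstacle is that the entries of $K(u)$ lie in an algebra given only by generators and relations, so that no irreducibility is available. We remove it by passing to the component of highest degree in the spectral parameters, where the intertwining relations have scalar coefficients. The result is a complete proof of \cite[Theorem 3.1]{Bas}, see Theorem \ref{thm}. It has three steps:\vspace{1mm}

(a) The commutation relations of $\tW_0,\tW_1$ with the entries of $K(u)$ are written as two intertwining relations. See Lemma \ref{lem:int}.\vspace{1mm}

(b) Given these two relations, the Freidel-Maillet equation follows from its upper right entry, which says that the generators $\tG_{k+1}$ commute. See Proposition \ref{prop}.\vspace{1mm}

(c) Conversely, one coefficient of the equation gives back the intertwining relations, and one trace gives all the other defining relations. See Lemmas \ref{lem:coef}, \ref{lem:trace}.\vspace{1mm}

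The trace in (c) is the commuting transfer matrix argument of Sklyanin \cite{Sk} and Freidel-Maillet \cite{FM}. To our knowledge, step (b) and the resulting proof are new. The eight supplementary families play no role, and no result from the literature is assumed. The proof also shows that most of the defining relations are redundant, see Corollary \ref{cor}. This last fact is close to Terwilliger's compact presentation \cite{T3}, which was established by a longer computation with Damiani's root vectors.\vspace{2mm}

{\bf Notation 1.1.} {\it We write $\NN=\{0,1,2,\dots\}$ and $\FF={\mathbb K}(q)$, where ${\mathbb K}$ is a field of characteristic $0$ and $q$ is an indeterminate. Algebras are associative and unital over $\FF$. We set $[X,Y]=XY-YX$, $[X,Y]_q=qXY-q^{-1}YX$ and $[2]=q+q^{-1}$. The $2\times2$ identity matrix is $\II$, and $\ket{11},\ket{12},\ket{21},\ket{22}$ is the ordered basis of $\FF^2\otimes\FF^2$. For a $2\times 2$ matrix $Z$, we put $Z_1=Z\otimes\II$ and $Z_2=\II\otimes Z$.}\vspace{2mm}

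{\bf Notation 1.2.} {\it For an algebra $\cB$, series in two variables are taken in the ring $\cB[[u^{-1},v^{-1}]][u,v]$. A non-zero series has a non-zero homogeneous component of highest total degree, and this component is a Laurent polynomial. In particular, non-zero Laurent polynomials over $\FF$ are not zero divisors, and we may invert them.}

\section{The algebra $\Aq$ and its intertwining relations}
In this section, the definition of $\Aq$ is recalled and its relations are sorted into two groups. Each group is then put in a compact form.

\subsection{Defining relations}
Fix non-zero scalars $k_\pm\in\FF$ and set $\bar\rho=k_+k_-[2]^2$.

\begin{defn}[see \cite{T2,Bas}]\label{def}
The algebra $\Aq$ has generators $\tW_{-k}$, $\tW_{k+1}$, $\tG_{k+1}$, $\tGt_{k+1}$ $(k\in\NN)$. Its relations are, for $k,\ell\in\NN$,
\begin{align}
&[\tW_0,\tW_{k+1}]=[\tW_{-k},\tW_1]=(\tGt_{k+1}-\tG_{k+1})/[2],\label{d1}\\
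&[\tW_0,\tG_{k+1}]_q=[\tGt_{k+1},\tW_0]_q=\bar\rho\,\tW_{-k-1},\label{d2}\\
&[\tG_{k+1},\tW_1]_q=[\tW_1,\tGt_{k+1}]_q=\bar\rho\,\tW_{k+2},\label{d3}
\end{align}
and
\begin{align}
&[\tW_{-k},\tW_{-\ell}]=0,\qquad [\tW_{k+1},\tW_{\ell+1}]=0,\label{d4}\\
&[\tW_{-k},\tW_{\ell+1}]+[\tW_{k+1},\tW_{-\ell}]=0,\label{d5}\\
&[\tW_{-k},\tG_{\ell+1}]+[\tG_{k+1},\tW_{-\ell}]=0,\label{d6}\\
&[\tW_{-k},\tGt_{\ell+1}]+[\tGt_{k+1},\tW_{-\ell}]=0,\label{d7}\\
&[\tW_{k+1},\tG_{\ell+1}]+[\tG_{k+1},\tW_{\ell+1}]=0,\label{d8}\\
&[\tW_{k+1},\tGt_{\ell+1}]+[\tGt_{k+1},\tW_{\ell+1}]=0,\label{d9}\\
&[\tG_{k+1},\tG_{\ell+1}]=0,\qquad[\tGt_{k+1},\tGt_{\ell+1}]=0,\label{d10}\\
&[\tGt_{k+1},\tG_{\ell+1}]+[\tG_{k+1},\tGt_{\ell+1}]=0.\label{d11}
\end{align}
\end{defn}

From now on, $\tW_{-k},\tW_{k+1},\tG_{k+1},\tGt_{k+1}$ denote arbitrary elements of an arbitrary algebra $\cB$. No relation among them is assumed unless it is stated. For scalars $\xi_1,\dots,\xi_4$, put
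\begin{equation}\label{I}
I_k=\xi_1\tW_{-k}+\xi_2\tW_{k+1}+\xi_3\tG_{k+1}+\xi_4\tGt_{k+1}.
\end{equation}

\begin{lem}\label{lem:pol}
The relations \eqref{d4}--\eqref{d11} hold if and only if $[I_k,I_\ell]=0$ for all $k,\ell\in\NN$ and all non-zero $\xi_1,\dots,\xi_4\in\FF$.
\end{lem}
\begin{proof}
The commutator $[I_k,I_\ell]$ is a quadratic form in $\xi_1,\dots,\xi_4$ whose ten coefficients are the ten left-hand sides in \eqref{d4}--\eqref{d11}. Since $\FF$ is infinite, the claim follows.
\end{proof}

\subsection{The K-matrix and two intertwining relations}
With $U=qu^2/[2]$, consider the series
\begin{align*}
\cW_+(u)&=\sum_{k\in\NN}\tW_{-k}U^{-k-1}, & \cW_-(u)&=\sum_{k\in\NN}\tW_{k+1}U^{-k-1},\\
\cG_+(u)&=\sum_{k\in\NN}\tG_{k+1}U^{-k-1}, & \cG_-(u)&=\sum_{k\in\NN}\tGt_{k+1}U^{-k-1}.
\end{align*}
The K-matrix of \cite{Bas} is the following matrix over $\cB[[u^{-1}]]$:
\begin{equation}\label{K}
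K(u)=\begin{pmatrix}A(u)&B(u)\\ C(u)&D(u)\end{pmatrix}
=\begin{pmatrix}
uq\,\cW_+(u)&\dfrac{\cG_+(u)}{k_-[2]}+\dfrac{k_+[2]}{q-q^{-1}}\\[3mm]
\dfrac{\cG_-(u)}{k_+[2]}+\dfrac{k_-[2]}{q-q^{-1}}&uq\,\cW_-(u)
\end{pmatrix}.
\end{equation}
Let $\sigma_+=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and set
\[
d_0=d_1^{-1}=\diag(q,q^{-1}),\qquad e_0=f_1=k_+\sigma_+,\qquad f_0=e_1=k_-\sigma_-.
\]
The \emph{intertwining relations} are
\begin{equation}\label{int}
(\tW_i\,d_i+uf_i)\,K(u)=K(u)\,(\tW_i\,d_i+ue_i),\qquad i=0,1.
\end{equation}

A symmetry reduces every verification below to the case $i=0$. Conjugate all $2\times2$ matrices by $\sigma_++\sigma_-$, and exchange
\[
k_+\leftrightarrow k_-,\qquad \tW_{-k}\leftrightarrow\tW_{k+1},\qquad \tG_{k+1}\leftrightarrow\tGt_{k+1}.
\]
We call this operation the \emph{flip}. It fixes \eqref{K}, and it exchanges $(\tW_0,d_0,e_0,f_0)$ with $(\tW_1,d_1,e_1,f_1)$.

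\begin{lem}\label{lem:int}
The matrix \eqref{K} satisfies \eqref{int} if and only if \eqref{d1}--\eqref{d3} hold and
\begin{equation}\label{d40}
[\tW_0,\tW_{-k}]=0,\qquad[\tW_1,\tW_{k+1}]=0\qquad(k\in\NN).
\end{equation}
\end{lem}
\begin{proof}
We omit the argument $u$. For $i=0$, the four entries of \eqref{int} read
\begin{equation}\label{ent}
\begin{aligned}
[\tW_0,A]&=0, & [\tW_0,B]_q&=k_+uA,\\
[C,\tW_0]_q&=k_-uA,\qquad & [\tW_0,D]&=qu(k_+C-k_-B).
\end{aligned}
\end{equation}
By \eqref{K}, one has $uA=[2]U\cW_+$ and $k_+C-k_-B=(\cG_--\cG_+)/[2]$. So \eqref{ent} is equivalent to
\begin{gather*}
[\tW_0,\cW_+]=0,\qquad [\tW_0,\cW_-]=(\cG_--\cG_+)/[2],\\
[\tW_0,\cG_+]_q=[\cG_-,\tW_0]_q=\bar\rho\,(U\cW_+-\tW_0).
\end{gather*}
The coefficients of $U^{-k-1}$ are the first relation in \eqref{d40}, the relation in \eqref{d1} for $[\tW_0,\tW_{k+1}]$, and \eqref{d2}. By the flip, the case $i=1$ is equivalent to the remaining relations.
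\end{proof}

\section{The Freidel-Maillet type presentation of $\Aq$}
In this section, the Freidel-Maillet equation is deduced from the intertwining relations and one of its entries, see Proposition \ref{prop}. The defining relations of $\Aq$ are then recovered from the equation, and Theorem \ref{thm} follows.

\subsection{The R-matrices and the quadratic equation}
Put
\[
\alpha=\frac{qu}{v}-\frac{v}{qu},\qquad \beta=\frac uv-\frac vu,\qquad \gamma=q-q^{-1},
\]
and
\[
R(u/v)=\begin{pmatrix}\alpha&0&0&0\\0&\beta&\gamma&0\\0&\gamma&\beta&0\\0&0&0&\alpha\end{pmatrix},
\qquad \Ro=\diag(1,q^{-1},q^{-1},1).
\]
The equation of Freidel-Maillet type is
\begin{equation}\label{RE}
R(u/v)\,K_1(u)\,\Ro K_2(v)=K_2(v)\,\Ro K_1(u)\,R(u/v).
\end{equation}
Let $P$ be the permutation of the two tensor factors. The matrices $R(u/v)$, $\Ro$ and $P$ are fixed by the flip, and $P$ commutes with $R(u/v)$ and $\Ro$. Multiplying \eqref{RE} on the left by $P$ gives the equivalent form
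\begin{equation}\label{REc}
\Rc\,M(u,v)=M(v,u)\,\Rc,
\end{equation}
where $\Rc=PR(u/v)$ and $M(u,v)=K_1(u)\Ro K_2(v)$. We will need the scalar matrices
\[
x_i(u,v)=u\,f_i\otimes d_i+v\,\II\otimes f_i,\qquad y_i(u,v)=u\,e_i\otimes\II+v\,d_i\otimes e_i .
\]
The next lemma is the standard intertwining property of the R-matrices, see \cite{Jim}. We include the verification.

\begin{lem}\label{lem:R}
For $i=0,1$, the matrix $d_i\otimes d_i$ commutes with $\Ro$ and $\Rc$, and
\begin{gather}
(e_i\otimes d_i)\Ro=\Ro(e_i\otimes\II),\qquad(\II\otimes f_i)\Ro=\Ro(d_i\otimes f_i),\label{R0i}\\
\Rc\,x_i(u,v)=x_i(v,u)\,\Rc,\qquad\Rc\,y_i(u,v)=y_i(v,u)\,\Rc.\label{Ri}
\end{gather}
\end{lem}
\begin{proof}
By the flip, we may take $i=0$. The first claim holds because $d_0\otimes d_0=\diag(q^2,1,1,q^{-2})$. Write $\Ro\ket{ab}=r_{ab}\ket{ab}$. Then \eqref{R0i} says that $r_{1j}/r_{2j}$ and $r_{j1}/r_{j2}$ are equal to the $j$-th diagonal entry of $d_0$, which is the case.

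The matrix $k_+^{-1}y_0(u,v)$ annihilates $\ket{11}$ and sends
\[
\ket{12}\mapsto qv\ket{11},\qquad\ket{21}\mapsto u\ket{11},\qquad\ket{22}\mapsto u\ket{12}+q^{-1}v\ket{21}.
\]
On $\ket{12}$ and $\ket{21}$, the relation for $y_0$ therefore reduces to the identities
\[
qv\alpha=v\beta+qu\gamma,\qquad u\alpha=qu\beta+v\gamma,
\]
which follow from the definition of $\alpha,\beta,\gamma$. On $\ket{22}$ it reduces to the same two identities, and on $\ket{11}$ both sides vanish. Finally, the antiautomorphism $Z\mapsto PZ^tP$ fixes $\Rc$ and sends $k_+^{-1}y_0(u,v)$ to $k_-^{-1}x_0(v,u)$. This gives the relation for $x_0$.
\end{proof}

\subsection{From the intertwining relations to the quadratic equation}
In the following statement, $K(u)$ need not have the form \eqref{K}.

\begin{prop}\label{prop}
Let $K(u)$ be a $2\times2$ matrix over $\cB[[u^{-1}]]$ that satisfies \eqref{int} for some $\tW_0,\tW_1\in\cB$ and some non-zero $k_\pm\in\FF$. If its upper right entry satisfies $[B(u),B(v)]=0$, then $K(u)$ satisfies \eqref{RE}.
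\end{prop}
\begin{proof}
We must show that $F=\Rc M(u,v)-M(v,u)\Rc$ is zero. Its upper right entry is
\begin{equation}\label{corner}
\langle11|F\ket{22}=q^{-1}\alpha\,[B(u),B(v)]=0.
\end{equation}

\emph{First, $F$ is an intertwiner.} Put $w_i=\tW_i\,d_i\otimes d_i$. Using \eqref{int}, then \eqref{R0i}, then \eqref{int} again, one gets
\begin{align*}
\big(w_i+x_i(u,v)\big)M(u,v)
&=K_1(u)\,\big(w_i+u\,e_i\otimes d_i+v\,\II\otimes f_i\big)\,\Ro K_2(v)\\
&=K_1(u)\Ro\,\big(w_i+u\,e_i\otimes\II+v\,d_i\otimes f_i\big)\,K_2(v)\\
&=M(u,v)\big(w_i+y_i(u,v)\big).
\end{align*}
The same holds with $u$ and $v$ exchanged. So, by Lemma \ref{lem:R},
\begin{equation}\label{Fint}
\big(w_i+x_i(v,u)\big)F=F\big(w_i+y_i(u,v)\big).
\end{equation}

\emph{Second, we pass to the highest degree.} Suppose that $F\neq0$. Let $\Phi$ be its non-zero homogeneous component of highest total degree in $u,v$, say of degree $n$. Write $x_i=x_i(v,u)$ and $y_i=y_i(u,v)$. These matrices have degree $1$, whereas $w_i$ has degree $0$. The component of degree $n+1$ of \eqref{Fint} is thus
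\begin{equation}\label{Phi}
x_i\,\Phi=\Phi\,y_i,\qquad i=0,1.
\end{equation}
View $\Phi$ as an $\FF(u,v)$-linear map $\FF(u,v)^4\to(\cB\otimes\FF(u,v))^4$. By \eqref{Phi}, its kernel is stable under $y_0$ and $y_1$.

\emph{Third, the kernel is the whole space.} Since $\sigma_\pm^2=0$ and $d_0\sigma_\pm+\sigma_\pm d_0=[2]\sigma_\pm$, one has
\[
x_0^2=[2]\,uv\,k_-^2\,\sigma_-\otimes\sigma_-,\qquad y_0^2=[2]\,uv\,k_+^2\,\sigma_+\otimes\sigma_+ .
\]
Apply $\Phi y_0^2=x_0^2\Phi$ to $\ket{22}$. By \eqref{corner}, this gives
\[
k_+^2\,\Phi\ket{11}=k_-^2\,\langle11|\Phi\ket{22}\;\ket{22}=0.
\]
So the kernel contains $\ket{11}$. It then contains $y_1^2\ket{11}=[2]uv\,k_-^2\ket{22}$, and also
\[
y_1\ket{11}=k_-\big(q^{-1}v\ket{12}+u\ket{21}\big),\qquad
y_0\ket{22}=k_+\big(u\ket{12}+q^{-1}v\ket{21}\big).
\]
These four vectors form a basis, because $u^2\neq q^{-2}v^2$. Hence $\Phi=0$, a contradiction.
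\end{proof}

\subsection{From the quadratic equation to the defining relations}
We return to the matrix \eqref{K}.

\begin{lem}\label{lem:coef}
If the matrix \eqref{K} satisfies \eqref{RE}, then it satisfies \eqref{int}.
\end{lem}
\begin{proof}
Put $\Sigma=\sigma_+\otimes\sigma_-+\sigma_-\otimes\sigma_+$, $N=k_+\sigma_++k_-\sigma_-$ and $H=\diag(\tW_0,\tW_1)$. Then
\[
R(u/v)=-\frac{v}{qu}(\Ro)^{-1}+\gamma\Sigma+\frac{qu}{v}\Ro,\qquad
\frac{K(v)}{[2]}=\frac{N}{\gamma}+\frac{H}{v}+O(v^{-2}).
\]
With $K=K(u)$, the coefficient of $v^0$ in \eqref{RE} gives
\[
\Sigma K_1\Ro N_2-\frac1{qu}(\Ro)^{-1}K_1\Ro H_2=N_2\Ro K_1\Sigma-\frac1{qu}H_2\Ro K_1(\Ro)^{-1}.
\]
As block matrices with respect to the second tensor factor, $\Sigma=\left(\begin{smallmatrix}0&\sigma_-\\\sigma_+&0\end{smallmatrix}\right)$ and $\Ro=\diag(\Lambda,q^{-1}\Lambda^{-1})$, where $\Lambda=\diag(1,q^{-1})$. The upper left block of the last equation is
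\[
q^{-1}f_0K\Lambda^{-1}-\frac1{qu}\Lambda^{-1}K\Lambda\tW_0=q^{-1}\Lambda^{-1}Ke_0-\frac1{qu}\tW_0\Lambda K\Lambda^{-1}.
\]
Multiply by $q^2u\Lambda$ on the left and by $\Lambda$ on the right. Since $q\Lambda^2=d_0$, $q\Lambda f_0=f_0$ and $qe_0\Lambda=e_0$, the result is \eqref{int} for $i=0$. The flip gives $i=1$.
\end{proof}

\begin{lem}\label{lem:trace}
If the matrix \eqref{K} satisfies \eqref{RE}, then \eqref{d4}--\eqref{d11} hold.
\end{lem}
\begin{proof}
For non-zero $\epsilon_\pm,\kappa_\pm\in\FF$, consider the invertible scalar matrix
\[
T(u)=\begin{pmatrix}\epsilon_+u^{-1}&\kappa_+\\\kappa_-&\epsilon_-u^{-1}\end{pmatrix}.
\]
Its entries satisfy \eqref{ent} and the flipped equations, with $k_\pm,\tW_0,\tW_1$ replaced by $\kappa_\pm,\epsilon_+/\gamma,\epsilon_-/\gamma$. By Proposition \ref{prop}, $T(u)$ is a solution of \eqref{RE}; it is the scalar solution used in \cite[Section 4.1]{Bas}. So \eqref{REc} holds both for $M(u,v)$ and for $M_T(u,v)=T_1(u)\Ro T_2(v)$. As $\Rc$ is invertible,
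\begin{equation}\label{conj}
M_T(v,u)^{-1}M(v,u)=\Rc\;M_T(u,v)^{-1}M(u,v)\;\Rc^{-1}.
\end{equation}
Put $\tau(u)=\tr\big(T(u)^{-1}K(u)\big)$. Because $\Ro$ is diagonal, the partial trace of $(\Ro)^{-1}Z_1\Ro$ over the first factor is $\tr(Z)\,\II$ for every $2\times2$ matrix $Z$. Hence
\begin{align*}
\tr\big(M_T(u,v)^{-1}M(u,v)\big)
&=\tr\Big(T_2(v)^{-1}(\Ro)^{-1}\big(T(u)^{-1}K(u)\big)_1\Ro K_2(v)\Big)\\
&=\tau(u)\tau(v).
\end{align*}
Since $\Rc$ has scalar entries, the trace of \eqref{conj} gives $\tau(v)\tau(u)=\tau(u)\tau(v)$. On the other hand,
\begin{align*}
\det T(u)\;\tau(u)&=u^{-1}\big(\epsilon_-A(u)+\epsilon_+D(u)\big)-\kappa_-B(u)-\kappa_+C(u)\\
&=\text{a scalar}+\sum_{k\in\NN}I_kU^{-k-1},
\end{align*}
where $I_k$ is given by \eqref{I} with
\[
(\xi_1,\xi_2,\xi_3,\xi_4)=\Big(q\epsilon_-,\ q\epsilon_+,\ -\frac{\kappa_-}{k_-[2]},\ -\frac{\kappa_+}{k_+[2]}\Big).
\]
Thus $[I_k,I_\ell]=0$ for all $k,\ell$. The $\xi_j$ are arbitrary non-zero scalars, so Lemma \ref{lem:pol} applies.
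\end{proof}

\subsection{The presentation}
We can now prove \cite[Theorem 3.1]{Bas}.

\begin{thm}\label{thm}
For elements $\tW_{-k},\tW_{k+1},\tG_{k+1},\tGt_{k+1}$ $(k\in\NN)$ of any algebra, the following are equivalent:
\begin{enumerate}
\item[(i)] the relations \eqref{d1}--\eqref{d11} hold;
\item[(ii)] the relations \eqref{d1}--\eqref{d3} and \eqref{d40} hold, and $[\tG_{k+1},\tG_{\ell+1}]=0$ for all $k,\ell\in\NN$;
\item[(iii)] the matrix \eqref{K} satisfies \eqref{RE}.
\end{enumerate}
In particular, $\Aq$ is presented by the generators of Definition \ref{def} and the Freidel-Maillet type equation \eqref{RE}.
\end{thm}
\begin{proof}
The relations in (ii) are among those in (i). If (ii) holds, then $K(u)$ satisfies \eqref{int} by Lemma \ref{lem:int}, and $[B(u),B(v)]=0$. So Proposition \ref{prop} gives (iii). If (iii) holds, then Lemmas \ref{lem:coef} and \ref{lem:int} give \eqref{d1}--\eqref{d3}, and Lemma \ref{lem:trace} gives \eqref{d4}--\eqref{d11}. This is (i).

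Applying the equivalence to the quotients of the free algebra by the relations (i) and by the relations (iii), we see that both sets of relations generate the same ideal.
\end{proof}

\begin{cor}\label{cor}
In Definition \ref{def}, the relations \eqref{d5}--\eqref{d9}, \eqref{d11} and the second relation in \eqref{d10} may be omitted, and \eqref{d4} is needed only for $\ell=0$.
\end{cor}

\begin{rem}
The proof uses only that $\FF$ is infinite and that $q$, $q-q^{-1}$, $q+q^{-1}$ are non-zero. Theorem \ref{thm} therefore holds over any infinite field for any non-zero $q$ with $q^4\neq1$, including all other roots of unity.
\end{rem}

\end{document}
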